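\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\dist}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short LP Rounding Proof for Minimizing Active Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the active time problem, preemptive jobs with release times and deadlines share a machine that runs up to $g$ of them in each time slot. The aim is to use as few slots as possible. Chang, Khuller and Mukherjee proved that the natural LP relaxation can be rounded at a loss of a factor of~$2$. We give a new rounding whose analysis takes less than a page. It opens a slot whenever the running total of the LP reaches a multiple of $1/2$. If this happens twice in one slot, it also opens a neighbor, chosen by comparing two sums. The analysis is local and uses no induction. It applies to every feasible LP solution.
\end{abstract}

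\section{Introduction}

A machine that is switched on consumes much the same power whether it runs one job or many. It therefore pays to gather work into a few time slots and to leave the machine off in the rest. The active time model of Chang, Gabow and Khuller~\cite{CGK} isolates this problem.

For jobs of arbitrary length, the central result is the $2$-approximation of Chang, Khuller and Mukherjee~\cite[Section~3]{CKM}. It produces a schedule that costs at most twice the value of the natural linear program, and so it also determines the integrality gap. Their rounding shifts the LP solution to the right and then visits the deadlines in order, using flow computations to decide which slots can be closed. Unused LP value is carried forward in ``proxy'' slots, and opened slots are paid for as ``dependents'', ``trios'' or ``fillers''. The purpose of this paper is to prove the same theorem without this apparatus.

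\subsection{Problem Definition}

We are given a positive integer $g$ and $n$ jobs. Job $j$ has an integer length $p_j\ge 1$ and integer release time and deadline $0\le r_j<d_j$. Its \emph{window} is the interval of slots $W_j=\{r_j+1,\dots,d_j\}$. A \emph{schedule} gives each job $j$ exactly $p_j$ distinct slots of $W_j$, with at most $g$ jobs in any slot. Its \emph{active time} is the number of slots it uses. We assume that a schedule exists, and write $OPT$ for the least active time.

Let $T=\max_j d_j$ and $P=\sum_j p_j$. As in~\cite{CKM}, polynomial time means time polynomial in $n$ and $P$.

\subsection{Our Results}

We show that any feasible LP solution of cost $Y$ can be rounded to a schedule of active time at most $\lfloor 2Y\rfloor$. This gives the theorem of~\cite{CKM} in its full form, with the LP value as the lower bound (Theorem~\ref{thm:main}).

The slots are chosen in one pass, and a single maximum flow then places the jobs. The proof consists of two short lemmas. The first moves the work in closed slots to the nearest open ones, and the second repairs the slots that this may overload. The only outside fact used is the integrality of maximum flows.

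The key observation is that job lengths are integers. If a job has less than half a unit of work in closed slots, then its amounts in the open slots must be fractional by at least that much in total. This leaves room to round them up.

\subsection{Related Work}

The LP, the flow test of Section~\ref{sec:flow} and the gap example of Section~\ref{sec:gap} are taken from~\cite{CKM}. So is the idea that a fully open slot can pay for one more slot. Doubling an LP solution and rounding its prefix sums is a standard device, used for instance in capacitated lot-sizing by Levi, Lodi and Sviridenko~\cite{LLS}. What we add is the rule for choosing a neighbor and the exchange that justifies it.

C\u{a}linescu and Wang~\cite{CW} gave a second LP rounding with factor~$2$, which a recent account~\cite{AH} describes as more involved. We know their paper only through its abstract and such accounts, so we cannot exclude an overlap in individual steps.

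The simplest earlier $2$-approximation that we know is due to Kumar and Khuller~\cite{KK}. It closes slots greedily from left to right, with a feasibility test for each. Their analysis shifts all work to the left and bounds the full slots by $P/g$. It then charges the other slots to an optimal integral schedule along a chain of jobs. That argument is about as short as ours and needs no LP, but it proves only the weaker bound $2\,OPT$.

Their bound on the non-full slots is false with the LP value in place of $OPT$. For $g\ge3$, take $g-1$ unit jobs with window $\{1,2\}$ and two unit jobs with window $\{2\}$. The left-shifted schedule has two non-full slots, while the LP pays at most $1+1/(g-1)$. Our proof obtains the LP bound with no chain of jobs and no reference to an optimal schedule.

The problem is NP-hard~\cite{SP}. It can be solved exactly for unit jobs~\cite{CGK}, and within a factor of $9/5$ for nested windows~\cite{Cao}. The paper~\cite{CKM} also studies the busy time problem, which we do not consider.

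\section{Fractional scheduling of preemptive jobs}\label{sec:flow}

\begin{definition}
An \emph{assignment} consists of numbers $x_{t,j}\ge0$ such that $\sum_t x_{t,j}=p_j$ for every job $j$, and $x_{t,j}=0$ for $t\notin W_j$. The \emph{load} of slot $t$ is $\sum_j x_{t,j}$. The slot is \emph{legal} if its load is at most $g$ and $x_{t,j}\le1$ for every $j$.
\end{definition}

\begin{definition}
Job $j$ \emph{starts} at the first slot of $W_j$ and \emph{ends} at the last. It \emph{passes through} slot $t$ if $W_j$ contains both $t-1$ and $t+1$.
\end{definition}

\begin{lemma}\label{lem:flow}
Suppose that some assignment uses only the slots of a set $A$, and that all of them are legal. Then a schedule using only slots of $A$ can be found by one maximum flow computation.
\end{lemma}

\begin{proof}
Join a source to each job $j$ with capacity $p_j$. Join $j$ to each slot of $A\cap W_j$ with capacity $1$, and each slot of $A$ to a sink with capacity $g$. The assignment is a flow of value $P$, which is the largest possible. A network with integer capacities has an integral maximum flow, computable in polynomial time~\cite{Sch}. Such a flow is a schedule.
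\qed
\end{proof}

\section{A $2$-approximation by LP rounding}

The linear program has a variable $y_t$ for the extent to which slot $t$ is open:
\[
\begin{array}{ll}
\text{minimize} & \sum_{t=1}^T y_t\\[3pt]
\text{subject to}\quad & x \text{ is an assignment},\\[3pt]
& x_{t,j}\le y_t\le 1 \ \text{ for all } t,j,\\[3pt]
& \sum_j x_{t,j}\le g\,y_t \ \text{ for all } t.
\end{array}
\]
(In~\cite{CKM} a job may receive more than $p_j$ units. This makes no difference, since the surplus can be discarded.) Let $LP$ be the optimal value. Every schedule gives a feasible solution, so $LP\le OPT$.

Fix any feasible solution $(x,y)$. Add two slots $0$ and $T+1$ on which $x$ and $y$ vanish, so that every original slot has two neighbors.

\subsection{The Rounding}

Let $Y_t=\sum_{u\le t}y_u$, with $Y_{-1}=0$, and give slot $t$
\[
k_t=\lfloor 2Y_t\rfloor-\lfloor 2Y_{t-1}\rfloor\in\{0,1,2\}
\]
\emph{tokens}. Call $t$ \emph{double} if $k_t=2$. For an interval $I$ of slots, write $y(I)$ and $k(I)$ for the sums of $y_t$ and $k_t$ over $I$. The sum $k(I)$ telescopes, so $k(I)>2y(I)-1$. That is,
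\begin{equation}\label{eq:tokens}
y(I)<\frac{k(I)+1}{2}.
\end{equation}

Let $\dist{z}$ be the distance from $z$ to the nearest integer. It satisfies the triangle inequality, and equals $\min(z,1-z)$ for $z\in[0,1]$. For a slot $b$, put
\[
\lambda_b=\sum_{j\text{ ends at }b}\dist{x_{b,j}},
\qquad
\rho_b=\sum_{j\text{ starts at }b}\dist{x_{b,j}}.
\]
All slots are closed initially, and we open them as follows.
\begin{enumerate}
\item Open every slot that has a token.
\item Take the double slots $b$ one at a time. If $b$ has exactly one closed neighbor, open it. If it has two, open $b-1$ when $\lambda_b\ge\rho_b$, and $b+1$ otherwise.
\end{enumerate}
Each opened slot uses up a token, so at most $\lfloor 2Y_T\rfloor$ slots are opened. It remains to show that the jobs fit into them. Below, $x$ always denotes the original LP assignment.

\subsection{Emptying the Closed Slots}

A \emph{gap} is a maximal interval of slots that are closed when the rounding finishes. Its \emph{borders} are the open slots next to it, of which there are at most two. A gap $G$ has no tokens, so $y(G)<1/2$ by~\eqref{eq:tokens}.

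\begin{lemma}\label{lem:gaps}
The work in each gap can be moved to its borders so that the result is an assignment and the following hold.
\begin{enumerate}
\item[(a)] If job $j$ does not pass through a border $a$, then at most $\dist{x_{a,j}}$ of $j$ moves from the gap to $a$.
\item[(b)] Afterwards, each open slot $t$ holds less than $(k_t+1)/2$ of every job, and has load less than $g(k_t+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let job $j$ have an amount $\beta>0$ in gap $G$. Then $\beta\le y(G)<1/2$. If $j$ passes through a border of $G$, move all of $\beta$ to that border.

Otherwise the interval $W_j$ lies within $G$ and its borders. Hence $\beta+\sum_a x_{a,j}=p_j$, where $a$ runs over the borders. Since $p_j$ is an integer,
\[
\beta=\dist{\beta}=\Bigl\lVert\sum_a x_{a,j}\Bigr\rVert\le\sum_a\dist{x_{a,j}}.
\]
We can therefore divide $\beta$ among the borders, giving at most $\dist{x_{a,j}}$ to $a$. A border outside $W_j$ has $x_{a,j}=0$ and receives nothing. This proves~(a).

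For (b), let $I$ consist of $t$ and the gaps that it borders. All the work now in $t$ came from $I$. So $t$ holds at most $y(I)$ of each job and at most $g\,y(I)$ in total. Since $k(I)=k_t$, the claim follows from~\eqref{eq:tokens}.
\qed
\end{proof}

\subsection{Repairing the Double Slots}

\begin{lemma}\label{lem:repair}
There is an assignment that uses only open slots and in which every slot is legal.
\end{lemma}

\begin{proof}
Start from the assignment of Lemma~\ref{lem:gaps}. By~(b), every slot that is not double is legal. A double slot that borders no gap has received nothing, so it is legal too.

Let $b$ be a double slot that borders a gap $G$. One of its neighbors stayed closed, so both were closed at its turn in Step~2, and $b$ opened the other neighbor $s$. In particular $k_s=0$, and $G$ is the only gap that $b$ borders. By left--right symmetry we may assume that $s=b-1$ and $\lambda_b\ge\rho_b$.

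Let $e_j$ be the amount of job $j$ that was moved from $G$ to $b$. Since $y(G)<1/2$, we have $e_j<1/2$ and $\sum_j e_j<g/2$. If $e_j>0$, then $W_j$ contains $b$ and $b+1$, so $j$ passes through $b$ or starts there. We proceed as follows.
\begin{itemize}
\item For each job that passes through $b$, move $e_j$ on to $s$.
\item For each job that starts at $b$, leave $e_j$ where it is. By~(a), $e_j\le\dist{x_{b,j}}\le 1-x_{b,j}$, so $b$ holds at most one unit of the job. These amounts add up to some $E\le\rho_b\le\lambda_b$.
\item Move a total of $E$ from $b$ to $s$, taking at most $\dist{x_{b,j}}$ from each job $j$ that ends at $b$. There is enough to take because $E\le\lambda_b$. Every job so moved has $s$ in its window, since $W_j=\{b\}$ would make $x_{b,j}=p_j$ an integer.
\end{itemize}
Slot $b$ is now back at its original load and holds at most one unit of each job, so it is legal. Slot $s$ has gained at most $1/2$ of each job, and $\sum_j e_j<g/2$ in total. By~(b) with $k_s=0$, it held less than $1/2$ of each job and less than $g/2$ in total before. So $s$ is legal as well.

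Each slot $s$ is opened by only one double slot. The pairs $\{b,s\}$ are therefore disjoint, and the repairs do not interfere with one another.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Every feasible LP solution $(x,y)$ can be rounded to a schedule of active time at most $\lfloor 2\sum_t y_t\rfloor$. A schedule of active time at most $2\,LP\le 2\,OPT$ can be found in polynomial time.
\end{theorem}

\begin{proof}
The rounding opens at most $\lfloor 2\sum_t y_t\rfloor$ slots, and Lemmas~\ref{lem:repair} and~\ref{lem:flow} give a schedule on them. Applying this to an optimal LP solution proves the second statement, with running time polynomial in $n$ and $T$.

To make $T$ polynomial, cut the time axis at all release times and deadlines. This gives at most $2n$ pieces, and the slots within a piece are interchangeable. Shorten each piece of more than $P$ slots to $P$ slots, so that $T\le 2nP$. A schedule for the shortened instance is also one for the original.

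Shortening does not increase $LP$. An optimal solution has $y_t\le\sum_j x_{t,j}$, since otherwise $y_t$ could be lowered. So $y$ sums to at most $P$ on each piece. Spreading $x$ and $y$ evenly over the $P$ remaining slots of each shortened piece then gives a feasible solution of the same cost.
\qed
\end{proof}

\subsection{LP Integrality Gap}\label{sec:gap}

The factor $2$ is best possible for this LP~\cite{CKM}. Take $g+1$ unit jobs with window $\{1,2\}$, so that $OPT=2$. The LP can set $y=(1/g,1)$ and put $1/(g+1)$ of every job in the first slot. The ratio $OPT/LP$ is thus at least $2g/(g+1)$, which tends to~$2$.

The same example shows why Step~2 has to look beyond $y$. For $g\ge5$, the vector $y=(1/g,1,1/g)$ pays for only two slots. It is feasible for the instance above, which needs slots $1$ and $2$. It is also feasible for the mirror image with window $\{2,3\}$, which needs slots $2$ and $3$. The comparison of $\lambda_2$ with $\rho_2$ tells the two apart.

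\end{document}
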